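\documentclass[a4paper,12pt]{article}

\usepackage[top=2.5cm,bottom=2.5cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{claim}[lem]{Claim}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Liu--Zeng theorem on\\
edge-disjoint $K_r$ in $K_{r+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Zeng [arXiv:2611.26669] showed that, for fixed $r\ge3$ and large
$n$, an $n$-vertex $K_{r+1}$-free graph with $k$ more edges than the
Tur\'an graph $T_{r-1}(n)$ has $k$ edge-disjoint copies of $K_r$. They
also found all graphs for which this is tight. We give a short proof of
both statements. Merging nonadjacent vertices at random yields a large
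packing, and a suitable order of the merges yields stability. The proof
uses no regularity lemma, no linear programming duality and no Tur\'an
stability theorem. It quotes only Hall's theorem and Kahn's
list-edge-colouring theorem.
\end{abstract}

\section{Introduction}

A \emph{packing} in a graph $G$ is a family of edge-disjoint copies of
$K_r$, and $\nu_r(G)$ is the largest size of a packing. As usual,
$T_{r-1}(n)$ is the $(r-1)$-partite Tur\'an graph of order $n$, and
$t_{r-1}(n)$ is its number of edges.

The problem of bounding $\nu_r(G)$ when $G$ has $n$ vertices and
$t_{r-1}(n)+k$ edges goes back to Erd\H os~\cite{Erdos}.
Gy\H ori~\cite{Gyori1991,Gyori1992} obtained $\nu_r(G)\ge(1-o(1))k$ for
$k=o(n^2)$, and Bai, He, Ma and Yan~\cite{BHMY} showed that this range
cannot be enlarged. For arbitrary $k$, Balogh and Wigal~\cite{BW} proved
that $\nu_r(G)\ge(2/r-o(1))k$.

More is true when $K_{r+1}$ is forbidden. Improving a bound of Huang and
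Shi~\cite{HS}, Gy\H ori and Keszegh~\cite{GK} proved that
$\nu_3(G)\ge k$ for $K_4$-free graphs. For large $n$, the cases of
equality follow from the work of Zhang~\cite{Zhang}. Liu and Zeng then
treated every $r$. Say that $G\in\mathcal E_r(n)$ if $G$ arises by placing
a triangle-free graph, possibly edgeless, inside one class of
$T_{r-1}(n)$.

\begin{thm}[Liu and Zeng~\cite{LZ}]\label{thm:main}
Fix $r\ge3$ and let $n$ be sufficiently large. If $G$ is a
$K_{r+1}$-free graph of order $n$ and $e(G)=t_{r-1}(n)+k$, then
$\nu_r(G)\ge k$, and $\nu_r(G)=k$ precisely when $G\in\mathcal E_r(n)$.
\end{thm}

The fractional version of the inequality was later derived by He and
Ma~\cite{HM} from the symmetrization in~\cite{BW}. For
Theorem~\ref{thm:main} itself, the only earlier proof we know is the one
in~\cite{LZ}. In this paper, we give a simpler one.

\medskip
\noindent\textbf{Remark 1.}
Like~\cite{LZ}, we first show that a graph with $\nu_r(G)\le k$ nearly
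contains $T_{r-1}(n)$, and then extend the edges inside the classes to
cliques. In~\cite{LZ}, the first step needs the Haxell--R\"odl
theorem~\cite{HR}, which rests on the regularity lemma, followed by
duality, a near-integrality estimate for fractional covers, and
F\"uredi's stability theorem~\cite{Furedi}. Here one elementary random
process and Kahn's theorem, which~\cite{LZ} also uses, replace all four.
The second step of~\cite{LZ} has separate sparse and dense estimates, the
former built in four stages with load balancing. Here one pass through a
set of $o(n)$ vertices and one colouring argument suffice.

\medskip
\noindent\textbf{Remark 2.}
The random process is not new. It is a random form of the symmetrization
of Zykov~\cite{Zykov} and of Motzkin and Straus~\cite{MS}. Its moves are
those of the compulsive gambler process~\cite{ALS}, and it is used in
extremal problems by Zhang~\cite{Zhang} and by Li and Liu~\cite{LL}. The
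weights in Lemma~\ref{lem:rounding} are essentially a truncated, explicit
form of the fractional packing that Balogh and Wigal~\cite{BW} build
recursively, and rounding weights with small codegrees is standard
(see~\cite{KahnLP}). From~\cite{LZ} we take the parameters $I,M,D$, the
extension of stars through Lemma~\ref{lem:hall}, the observation about
the set $U$ in Claim~\ref{clm:stars}, and the colouring argument of
Claim~\ref{clm:colour}. All of these are proved below. Our contributions
are the triangle estimate that makes regularity unnecessary, the merging
strategy of Lemma~\ref{lem:strategy}, and the choice and one-pass
treatment of the set $X$ in Claims~\ref{clm:X} and~\ref{clm:stars}.

\section{Notation and preliminary results}

Fix $r\ge3$. The letter $G$ always denotes a finite simple
$K_{r+1}$-free graph of order $n$, and we put
\[
k=e(G)-t_{r-1}(n),\qquad q=\frac n{r-1}.
\]
Asymptotic notation refers to a sequence of such graphs with
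$n\to\infty$. We write $N(v)$ for the neighbourhood of $v$, and
$d(v,S)=|N(v)\cap S|$.

A \emph{partition} is a partition of $V(G)$ into parts
$V_1,\dots,V_{r-1}$, some of which may be empty. A pair of vertices is
\emph{internal} if it lies in one part, and \emph{crossing} otherwise.
Let $I$ count the internal edges and $M$ the crossing nonedges, and let
$D=t_{r-1}(n)-\sum_{i<j}|V_i||V_j|\ge0$. Let $\iota(v)$ and $\mu(v)$
count the internal edges and the crossing nonedges at $v$, respectively.
Then
\begin{equation}\label{eq:basic}
k=I-M-D,\qquad \sum_v\mu(v)=2M,\qquad
D=\frac12\sum_i\bigl(|V_i|-q\bigr)^2+O(1).
\end{equation}
A partition is \emph{optimal} if it minimizes $I$, or equivalently $M+D$.
Moving one vertex cannot then decrease $I$, so
\begin{equation}\label{eq:optimal}
\iota(v)\le d(v,V_j)\qquad\text{for all }v\text{ and }j.
\end{equation}
An \emph{extension} of an internal edge is a copy of $K_r$ formed by that
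edge and one vertex from each of the other parts. Note that an extension
has at most two edges from any vertex to any other part.

The \emph{codegree} of two distinct vertices of a hypergraph is the number
of hyperedges containing both. We need the following theorem; for this
formulation see~\cite[Theorem~5.1]{KKKMO}.

\begin{thm}[Kahn~\cite{Kahn}]\label{thm:kahn}
For all $s\ge2$ and $\gamma>0$ there is $\beta>0$ with the following
property. Let $\Delta\ge1/\beta$, and consider a hypergraph with
hyperedges of size at most $s$, degrees at most $\Delta$ and codegrees at
most $\beta\Delta$. If each hyperedge has a list of at least
$(1+\gamma)\Delta$ colours, then the hyperedges can be coloured from
their lists so that intersecting hyperedges get different colours.
\end{thm}

Repeated hyperedges may be allowed here: give each copy a new vertex of
its own and replace $s$ by $s+1$.

\begin{lem}\label{lem:hall}
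Let $S_1,\dots,S_{r-1}$ be disjoint vertex sets in a graph $H$, where
$|S_j|\ge2rb$ for $j\ge2$. Suppose that each vertex of each set has at
most $b$ nonneighbours in each other set. Then $H$ has $\min_j|S_j|$
vertex-disjoint copies of $K_{r-1}$, each with one vertex in every set.
\end{lem}

\begin{proof}
Start with $s=\min_j|S_j|$ vertices of $S_1$, and suppose that they have
been grown into $s$ disjoint cliques through $S_1,\dots,S_{j-1}$. Join
each clique to its common neighbours in $S_j$. In this bipartite graph,
every vertex misses at most $rb\le|S_j|/2$ vertices of the other side. So
a nonempty family of at most $|S_j|/2$ cliques has at least $|S_j|/2$
neighbours, and a larger family has $|S_j|\ge s$ neighbours. By Hall's
theorem, the cliques can be extended by distinct vertices of $S_j$.
\end{proof}

\section{Random merging and stability}

We maintain a division of $V(G)$ into \emph{clusters}, each having one of
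its vertices as \emph{leader}. Initially all clusters are singletons. Let
$x_v$ be the size of the cluster led by $v$, with $x_v=0$ if $v$ is not a
leader. In a \emph{move}, two nonadjacent leaders $u,v$ play each other.
Their clusters are united, and the winner leads the union. The winner is
$u$ with probability $x_u/(x_u+x_v)$, and $v$ otherwise. A
\emph{strategy} is a rule that chooses the next pair from the history so
far. The process ends when the leaders form a clique, so at most $r$
clusters remain.

A move preserves the expectations of $x_u$ and $x_v$, and a clique
contains at most one of $u,v$. Hence, under any strategy, the final
values satisfy
\begin{equation}\label{eq:fair}
\E\prod_{v\in S}x_v=1\qquad\text{for every clique }S\text{ of }G.
\end{equation}
Add empty clusters until there are exactly $r$ final clusters, and let
$y_1\le\dots\le y_r$ be their sizes. Uniting the two smallest gives a
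random partition $\mathcal Q$.

\begin{lem}\label{lem:rounding}
Let $\gamma>0$ and let $n$ be large in terms of $r$ and $\gamma$. Then
every strategy satisfies
\[
(1+\gamma)\,\nu_r(G)\ge k+\E D(\mathcal Q)-n.
\]
\end{lem}

\begin{proof}
Summing \eqref{eq:fair} over the edges of $G$ gives
$e(G)=\E\sum_{i<j}y_iy_j$. Since
$\sum_{i<j}y_iy_j=y_1y_2+t_{r-1}(n)-D(\mathcal Q)$, we obtain
$\E[y_1y_2]=k+\E D(\mathcal Q)$. For each copy $K$ of $K_r$, put
\[
w(K)=\E\Bigl[y_1y_2\cdot
\mathbf 1\bigl\{V(K)\text{ is the set of final leaders and }
y_3\ge\sqrt n\,\bigr\}\Bigr].
\]
If $y_3<\sqrt n$, or if fewer than $r$ leaders remain, then $y_1y_2<n$.
Therefore
\[
\sum_Kw(K)\ge k+\E D(\mathcal Q)-n.
\]
Distinct final leaders $u,v,z$ satisfy $y_1y_2\le x_ux_v$ and
$y_1y_2y_3\le x_ux_vx_z$. By \eqref{eq:fair}, the copies containing a
given edge thus have total weight at most $1$, and those containing a
given triangle have total weight at most $1/\sqrt n$.

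The weights are rational, so we may choose a large integer $\Delta$ for
which every $\Delta w(K)$ is an integer. Form a hypergraph with vertex
set $E(G)$ by taking $\Delta w(K)$ copies of $E(K)$ for each $K$. Its
degrees are at most $\Delta$. Its codegrees are at most $\Delta/\sqrt n$,
because two edges span at least three vertices. By
Theorem~\ref{thm:kahn}, applied with $\gamma/2$ and identical lists, its
$\Delta\sum_Kw(K)$ hyperedges split into at most $(1+\gamma)\Delta$
matchings. Each matching is a packing in $G$, and the lemma follows.
\end{proof}

So if $\nu_r(G)\le k$, then $\mathcal Q$ is almost always nearly
balanced, whichever strategy is used. We now choose the strategy to make
$M(\mathcal Q)$ small with probability bounded away from zero. The leader
of a cluster of linear size has such a probability of winning any series
of moves. We create a few of these leaders along a depth-first search of
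the complement of $G$.

\begin{lem}\label{lem:strategy}
Let $0<\delta<1$ and $n\ge\delta^{-2}$. Under some strategy,
$M(\mathcal Q)\le5\delta n^2$ with probability at least
$(\delta^2/r)^{1/\delta}$.
\end{lem}

\begin{proof}
Put $a=\lceil\delta^2n\rceil$ and $W_1=V(G)$. In round $i=1,2,\dots$ we
define sets $T_i,A_i,W_{i+1}$ and a vertex $u_i$. At its start, $V(G)$ is
the disjoint union of $A_1,\dots,A_{i-1}$ and $W_i$. Call $v$
\emph{active} in round $i$ if $v\notin T_1\cup\dots\cup T_{i-1}$ and
$|W_i\setminus N(v)|\ge\delta n$. If fewer than $a$ vertices are active,
let $T_i$ be the set of them, put $A_i=W_i$ and $m=i-1$, and stop.
Otherwise, let $T_i$ consist of the first $a$ active vertices in the
order
\begin{equation}\label{eq:order}
A_{i-1},\ A_{i-2},\ \dots,\ A_1,\ W_i.
\end{equation}
Make moves inside $T_i$ until its leaders form a clique. One of them,
$u_i$, then leads at least $a/r$ vertices. Put $A_i=W_i\setminus N(u_i)$
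and $W_{i+1}=W_i\cap N(u_i)$. As $|A_i|\ge\delta n$ for $i\le m$, we have
$m\le1/\delta$.

Next, for $i=m,m-1,\dots,1$, let $u_i$ play all other leaders in $A_i$,
one after another. If some $u_i$ loses in its own series, or once all
series are over, finish the process arbitrarily. For $h>i$, the vertex
$u_i$ lies in neither $T_h$ nor $A_h$, so it still leads at least $a/r$
vertices when its series begins. Its probability of winning the whole
series telescopes to the ratio of its cluster sizes before and after,
which is at least $a/(rn)\ge\delta^2/r$. Thus all $m$ series are won with
probability at least $(\delta^2/r)^{1/\delta}$. Assume that this happens.

Call a vertex \emph{ordinary} if it lies outside
$T_1\cup\dots\cup T_{m+1}$. All but at most $(m+1)a\le4\delta n$ vertices
are ordinary. For each $j\le m$, the final cluster containing $u_j$
contains every ordinary vertex of $A_j$ and every $u_h$ that lies in
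$A_j$.

Let $v\in A_j$ be ordinary, where $j\le m+1$. We claim that fewer than
$\delta n$ ordinary nonneighbours of $v$ in $W_j$ lie outside its final
cluster. Take the least $i\ge j$ with $|W_i\setminus N(v)|<\delta n$. It
exists because $v$ is not active in round $m+1$. In each round $h$ with
$j<h<i$, the vertex $v$ was active but not chosen, so
$u_h\in A_j\cup\dots\cup A_{h-1}$ by \eqref{eq:order}. By induction on
$h$, the vertices $u_j,\dots,u_{i-1}$ all lie in the final cluster of
$v$. Hence so do all ordinary vertices of
$A_j\cup\dots\cup A_{i-1}=W_j\setminus W_i$. The claim now follows from
the choice of $i$.

Any two vertices can be named $v,v'$ so that $v\in A_j$ and $v'\in W_j$
for some $j$. So at most $\delta n^2$ nonedges join ordinary vertices in
different final clusters, and $M(\mathcal Q)\le\delta n^2+4\delta n^2$.
\end{proof}

\begin{lem}\label{lem:stability}
In any sequence of graphs with $\nu_r(G)\le k$, the optimal partitions
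satisfy $M+D=o(n^2)$.
\end{lem}

\begin{proof}
Fix $0<\delta<1$ and use the strategy of Lemma~\ref{lem:strategy}. For
each $\gamma>0$ and all large $n$, Lemma~\ref{lem:rounding} gives
$\E D(\mathcal Q)\le\gamma k+n$. Thus $\E D(\mathcal Q)=o(n^2)$. Since
$D\ge0$, some outcome with $M\le5\delta n^2$ has
$D\le(r/\delta^2)^{1/\delta}\,\E D(\mathcal Q)=o(n^2)$. An optimal
partition therefore has $M+D\le5\delta n^2+o(n^2)$, and $\delta$ was
arbitrary.
\end{proof}

\section{The packing estimate}

\begin{lem}\label{lem:packing}
Consider a sequence of graphs with optimal partitions satisfying
$M+D=o(n^2)$. Then $\nu_r(G)\ge I-2M/3$ for all large $n$.
\end{lem}

\begin{proof}
Infinitely many failing terms would form a sequence of the same kind, so
it is enough to prove the bound along a subsequence. We take $n$ large
throughout. By \eqref{eq:basic}, every part has size $q+o(n)$. Put
\[
\eps=\frac1{100r},\qquad B=\{v:\mu(v)\ge\eps q\},
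\qquad\text{so that}\qquad |B|\le\frac{2M}{\eps q}=o(n).
\]

\begin{claim}\label{clm:two}
No clique of $G-B$ contains two internal edges.
\end{claim}

\begin{proof}
The order of such a clique exceeds the number of parts it meets by at
least two. Any set of at most $r$ vertices of $G-B$ has a common
neighbour in $V_j\setminus B$ for each part $V_j$ that it avoids, since
$r\eps q+|B|<|V_j|$. So the clique would grow to a $K_{r+1}$.
\end{proof}

\begin{claim}\label{clm:X}
After passing to a subsequence and renumbering the parts, there are a
constant $0<\sigma\le1/3$ and a set $X\supseteq B$ with the following
properties. Both $|X|$ and $\max_{v\notin X}\mu(v)$ are $o(n)$, and the
internal edges of $G-X$ form a graph $F$ on $V_1\setminus X$ of maximum
degree at most $(1-\sigma)q$.
\end{claim}

\begin{proof}
The set $X_0=\{v:\mu(v)>\sqrt M\}$ contains $B$ and has size at most
$2\sqrt M=o(n)$. Take a maximal matching of internal edges in $G-X_0$. If
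it has $o(n)$ edges, add its vertices to $X_0$ to obtain $X$. Then $F$
has no edges.

Otherwise, we may assume that at least $2\sigma q$ edges of the matching
lie in $V_1$, for a constant $0<\sigma\le1/3$. Take $X=X_0$. An internal
edge of $G-X$ outside $V_1$ would form a $K_4$ with all but at most
$2\sqrt M$ of these edges, so by Claim~\ref{clm:two} there is none. By
the same claim, a vertex of $V_1\setminus X$ is adjacent to at most one
end of each of these edges. Its degree in $F$ is therefore at most
$|V_1|-2\sigma q\le(1-\sigma)q$.
\end{proof}

\begin{claim}\label{clm:stars}
All but at most $2M/3$ of the internal edges meeting $X$ have
edge-disjoint extensions, with each vertex outside $X$ lying in at most
$|X|$ of them.
\end{claim}

\begin{proof}
Let $U=\{v\in X\setminus B:\iota(v)\ge3\eps q\}$. There is no crossing
edge $uv$ inside $U$. Otherwise, as $2\eps q+|B|<3\eps q$, we could find
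an internal edge $uu'$ of $G-B$ with $u'$ adjacent to $v$, and then an
internal edge $vv'$ of $G-B$ with $v'$ adjacent to $u$ and $u'$. This
contradicts Claim~\ref{clm:two}.

Give one \emph{turn}, in any order, to each $v\in X$ with
$\iota(v)>\mu(v)/4$. The other vertices of $X$ meet at most
$\sum_v\mu(v)/4=M/2$ internal edges. In the turn of $v$ we extend some
internal edges at $v$, using only unused edges and obeying two rules:
\begin{itemize}
\item[(a)] the new extensions meet each other only in $v$;
\item[(b)] a vertex of $B\cup U$ occurs in an extension only as an end of
its internal edge.
\end{itemize}
By (a), each vertex lies in at most $|X|$ extensions made in the turns of
other vertices.

Consider the turn of $v\in V_i$, and let $H$ be the graph of unused
edges. Let $A$ be the set of neighbours of $v$ in $V_i$ that have not had
a turn. The edges from $v$ to $A$ are unused. Put
\[
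S_i=A\setminus B,\qquad
S_j=\{u\in V_j\setminus(B\cup U):uv\in E(H)\}\quad(j\ne i).
\]
For $j\ne i$, \eqref{eq:optimal} and $\mu(v)<4\iota(v)$ give
$|V_j|\le d(v,V_j)+\mu(v)\le5d(v,V_j)$. Hence
\[
|S_j|\ge|V_j|/5-3|X|\ge q/6\qquad(j\ne i).
\]
A vertex $u$ of $S_1\cup\dots\cup S_{r-1}$ is not in $B$, and either it
has had no turn or $\iota(u)<3\eps q$. So it lies in at most
$|X|+3\eps q$ extensions. In $H$, it therefore has at most
$\eps q+2(|X|+3\eps q)\le8\eps q$ nonneighbours in each other part. As
$16r\eps q\le q/6$, Lemma~\ref{lem:hall} applies with $b=8\eps q$ and
with $S_i$ as the first set. Adding $v$ to the resulting cliques extends
$\min_j|S_j|$ of the edges from $v$ to $A$, in accordance with (a) and
(b).

Let $\ell(v)=|X|$ if $v\in B$, and $\ell(v)=|B|$ otherwise. We check that
\begin{equation}\label{eq:loss}
|S_j|\ge|A|-\ell(v)\qquad\text{for every }j.
\end{equation}
This is clear for $j=i$, so let $j\ne i$. If $v\notin B\cup U$, then
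$|A|<3\eps q<|S_j|$. If $v\in B\cup U$, then by (b) each earlier
extension containing $v$ used one internal edge at $v$ and exactly one
edge from $v$ to $V_j$. By \eqref{eq:optimal}, at least $|A|$ edges from
$v$ to $V_j$ are thus unused. At most $\ell(v)$ of them end in $B\cup U$,
since $B\cup U\subseteq X$ and $U$ spans no crossing edge. This proves
\eqref{eq:loss}.

If some end of an internal edge has a turn, then the edge joins $v$ to
$A$ in the first such turn. So the number of internal edges that meet $X$
and are not extended is at most
\[
\frac M2+\sum_{v\in X}\ell(v)\le\frac M2+2|B||X|
\le\Bigl(\frac12+\frac{4|X|}{\eps q}\Bigr)M\le\frac23M.\qedhere
\]
\end{proof}

Now let $H$ be the graph obtained from $G-X$ by deleting the edges used
in Claim~\ref{clm:stars}. It contains $F$, and each of its vertices $v$
has at most $\mu(v)+2|X|=o(n)$ nonneighbours in each other part.

\begin{claim}\label{clm:colour}
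The edges of $F$ have edge-disjoint extensions in $H$.
\end{claim}

\begin{proof}
Regard the edges of $F$ as cliques. For $j=2,\dots,r-1$ we add a vertex
of $V_j$ to each clique, so that any two cliques still share at most one
vertex. Before step $j$, the cliques form a hypergraph with codegrees at
most $1$. Its degrees are at most $\Delta=(1-\sigma)q$. For vertices of
$V_1$ this is Claim~\ref{clm:X}. The cliques through any other vertex are
disjoint in $V_1$, so there are at most $|V_1|/2\le\Delta$ of them.

Give each clique the list of its common $H$-neighbours in
$V_j\setminus X$. Every list has size $q-o(n)\ge(1+\sigma)\Delta$. Colour
the cliques by Theorem~\ref{thm:kahn}, and add to each clique its colour.
Intersecting cliques receive different vertices, and disjoint cliques
gain at most one common vertex, as required.
\end{proof}

Every internal edge either meets $X$ or belongs to $F$. So
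Claims~\ref{clm:stars} and~\ref{clm:colour} together give a packing of
size at least $I-2M/3$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that, for large $n$, the inequality $\nu_r(G)\le k$ forces
both $\nu_r(G)=k$ and $G\in\mathcal E_r(n)$. If not, take a sequence of
counterexamples with $n\to\infty$, each with an optimal partition. For
large $n$, Lemmas~\ref{lem:stability} and~\ref{lem:packing} and
\eqref{eq:basic} give
\[
k\ge\nu_r(G)\ge I-\frac23M=k+\frac13M+D.
\]
Hence $\nu_r(G)=k$ and $M=D=0$, so the crossing edges form $T_{r-1}(n)$.
An internal triangle, or two internal edges in different parts, would now
lie in a $K_{r+1}$. Thus $G\in\mathcal E_r(n)$, a contradiction.

This proves that $\nu_r(G)\ge k$, with equality only for
$G\in\mathcal E_r(n)$. Finally, if $G\in\mathcal E_r(n)$, then each $K_r$
in $G$ uses one of the $k$ edges added to $T_{r-1}(n)$. So
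$\nu_r(G)\le k$, and equality holds.
\end{proof}

\section{Concluding remarks}

Without the condition $y_3\ge\sqrt n$, the weights in
Lemma~\ref{lem:rounding} form a fractional packing of total weight
exactly $k+\E D(\mathcal Q)$, for every $n$ and every strategy. This
recovers the fractional inequality of He and Ma~\cite{HM} with an
explicit surplus, and it is this surplus that gives stability.

Examples in~\cite{LZ} show that Theorem~\ref{thm:main} fails for small
$n$ when $r\ge4$, and that the least valid threshold is at least
quadratic in $r$. The threshold from our proof depends on the constant in
Theorem~\ref{thm:kahn}, and we have not estimated it. The question
in~\cite{LZ} about the true order of the threshold is not settled here.

\section*{Declaration on the Use of Generative AI}
This paper, including its proofs, was produced by the AI system Claude.

\end{document}
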